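\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[The radius of analyticity for symmetric systems]{A short proof of the lower bound on the radius of analyticity for semilinear symmetric hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cappiello, D'Ancona and Nicola bounded from below the radius of spatial analyticity of a smooth solution $u$ to a semilinear symmetric hyperbolic system of degree $p$ on $\rd$, in terms of the time integral of $\|u\|_{L^\infty}^{p-1}$. We derive their theorem from two fixed-time inequalities and a continuity argument, with no induction on the order of the derivatives. Pseudodifferential systems and the electromagnetic Schr\"odinger equation are included.

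The proof works for every Sobolev index for which the statement is true. We give a counterexample for all the other indices, which occur only when $d\leq3$ and $p\geq3$.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the rate at which solutions of semilinear evolution systems can lose analyticity. It is known from the work of Alinhac and M\'etivier \cite{AM} that a solution of a nonlinear hyperbolic system with analytic data stays analytic while it stays smooth; see also \cite{KN}. Kato and Masuda \cite{KM} gave a general method for propagating analyticity in a strip around $\rd$, and lower bounds for the width of the strip are available for many equations, for instance in \cite{CN,GT,KV}. For general semilinear symmetric systems such a bound is due to Cappiello, D'Ancona and Nicola \cite{CDN}. Our aim is to give a simpler proof of their theorem. All references to \cite{CDN} are to its arXiv version.

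We first describe the differential case; the pseudodifferential one is Theorem \ref{main2}. The unknown $u=(u_1,\dots,u_n)$ solves $Lu=\cN[u]$ for $t\geq0$, $x\in\rd$, where
\begin{gather}
L=\partial_t+iA_0(D_x)+\sum_{j=1}^dA_j(t,x)\partial_j+B(t,x),\label{Ldiff}\\
\cN[u]_k=\sum_{\gamma\in\N^n,\ 2\leq|\gamma|\leq p}g_{k,\gamma}(t,x)u^\gamma,\qquad k=1,\dots,n.\label{nonlin}
\end{gather}
The $n\times n$ matrices $A_0(\xi)$ and $A_j(t,x)$ are Hermitian, and $A_0$ is smooth. The value $p=1$ stands for the linear equation, $\cN=0$. The entries of $A_1,\dots,A_d,B$ belong to $C([0,\infty);C_b^\infty(\rd))$ and the $g_{k,\gamma}$ are continuous. For some $R\geq1$, each of these functions $c(t,x)$ satisfies
\begin{equation}\label{coeff}
|\partial_x^\alpha c(t,x)|\leq R^{|\alpha|+1}\alpha!,\qquad \alpha\in\N^d,\ t\geq0,\ x\in\rd.
\end{equation}

Fix $s>d/2$, let $\|\cdot\|_s$ be the norm of $H^s=H^s(\rd)$, and put $H^\infty=\bigcap_kH^k$. As in \cite{CDN}, we write $f\in\cA(\epsilon)$ if $f\in H^\infty$ and the sequence
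\[
E_N^\epsilon[f]=\sum_{|\alpha|=N}\frac{\epsilon^{|\alpha|-1}}{\alpha!}\|\partial^\alpha f\|_s,\qquad N\geq1,
\]
is bounded. Such a function is holomorphic in the strip $|\mathrm{Im}\,x|<\epsilon$. We assume that
\begin{equation}\label{adm}
(p-1)\Big(1+\frac d4-s\Big)\leq1.
\end{equation}
This is automatic if $p\leq2$, if $d\geq4$, or if $s\geq1+d/4$.

\begin{theorem}\label{main}
There are constants $\overline\epsilon_0,C>0$, depending only on the equation and on $s$, with the following property. Let $0<\epsilon_0\leq\overline\epsilon_0$, $u_0\in\cA(\epsilon_0)$ and
\[
K=\|u_0\|_s+\sup_{N\geq1}E_N^{\epsilon_0}[u_0].
\]
Let $I\subset[0,\infty)$ be an interval containing $0$, and let $u$ be a solution of $Lu=\cN[u]$, $u(0)=u_0$, that belongs to $C^1(I,H^k)$ for every $k$. Then $u(t)\in\cA(\epsilon(t))$ for all $t\in I$, where
\begin{equation}\label{radius}
\epsilon(t)=\epsilon_0\exp\Big(-A\int_0^t\big(1+\|u(\sigma)\|_{L^\infty}^{p-1}\big)\,d\sigma\Big),\qquad A=C(1+K)^{p-1}.
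\end{equation}
In particular $A$ does not depend on $u_0$ when $p=1$.
\end{theorem}

This is \cite[Theorem 1.1]{CDN}, except that there $s$ is only described as some fixed number larger than $d/2$. Condition \eqref{adm} cannot be dropped or weakened: \emph{for every $d$, $p$ and $s>d/2$ that violate it, the statement is false} (Example \ref{counter}). For those indices we prove that the conclusion holds with $\kappa\epsilon(t)$ in place of $\epsilon(t)$, for any $\kappa<1$ and with $A$ depending also on $\kappa$ (Remark \ref{alls}).

The application to the Schr\"odinger equation in \cite{CDN} follows by taking $A_0(D_x)=-\Delta$, $A_j=2a_j$ and $B=\sum_j(\partial_ja_j+ia_j^2)-iV$.

\begin{corollary}
Let $a_1,\dots,a_d,V\in C([0,\infty);C_b^\infty(\rd))$ satisfy \eqref{coeff}, the $a_j$ being real. Then Theorem \ref{main} applies to the equation
\[
\partial_tu-i\sum_{j=1}^d(\partial_j+ia_j)^2u-iVu=\cN[u].
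\]
\end{corollary}

The argument of \cite{CDN} bounds $E_N^{\epsilon(t)}[u(t)]$ by a growing function of $t$. It proceeds by induction on $N$, uses a weighted Gronwall lemma at each step, and treats the orders $0$ and $1$ separately. We instead take the maximum over all orders from $0$ to $N$, and multiply it by a power of the radius that absorbs the growth in time. The resulting quantity $X$ satisfies
\[
X\leq C_0K+\frac{C_1}{A}(1+X)^{p-1}X
\]
with constants independent of $N$ and $t$, so it stays bounded when $A$ is large.

Several ingredients are borrowed. From \cite{CDN} we keep the use of the energy estimate on $\partial^\alpha u$ and the commutator computation of Section \ref{sec3}. Truncated analytic norms with a decreasing radius come from \cite{KM}, and the sums $S_N$ below are truncated majorant series, compare \cite{GN}. Recovering a lost derivative by integration in time is the usual mechanism behind the abstract Cauchy--Kovalevskaya theorem, see \cite{Sa}. Lemma \ref{sob} bounds an analytic norm by a low norm plus a power of the radius times a stronger norm; inequalities of this type are used for Gevrey norms in \cite{OT,GT}.

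\section{Statement and proof of the main result}\label{sec2}
From now on
\begin{equation}\label{L}
L=\partial_t+iA_0(D_x)+P,\qquad P=P(t,x,D_x),
\end{equation}
with $A_0$ as before. The $n\times n$ symbol $P(t,x,\xi)$ is a continuous function of $t\geq0$ with values in the class $S^1_{1,0}$, and for all $\alpha,\beta\in\N^d$
\begin{gather}
\|\partial_x^\alpha\partial_\xi^\beta P(t,x,\xi)\|\leq C_\beta R^{|\alpha|+1}\alpha!\,\langle\xi\rangle^{1-|\beta|},\label{symb}\\
\sup_{t,x,\xi}\|P(t,x,\xi)+P(t,x,\xi)^*\|<\infty.\label{symm}
\end{gather}
These are the hypotheses of \cite[Theorem 2.1]{CDN}. They are satisfied by \eqref{Ldiff}.

\begin{theorem}\label{main2}
Theorem \ref{main} holds for every operator $L$ satisfying \eqref{L}--\eqref{symm}, with $\overline\epsilon_0=1/(4R)$.
\end{theorem}

In Sections \ref{sec2}--\ref{sec4} the constants $C,C_0,C_1$ depend only on the equation, on $s$, and on a fixed number $\delta$ such that
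\[
0<\delta\leq1,\qquad \delta<s-d/2.
\]

We use the classical energy estimate: there is $C_0\geq1$ such that
\begin{equation}\label{energy}
\|v(t)\|_s\leq C_0e^{C_0t}\|v(0)\|_s+C_0\int_0^te^{C_0(t-\sigma)}\|Lv(\sigma)\|_s\,d\sigma
\end{equation}
whenever $v\in C^1(I,H^{s+1})$ and $Lv\in C^0(I,H^s)$. It is obtained by differentiating $\|v\|_s^2$. The term $iA_0(D_x)$ contributes nothing, $\langle D_x\rangle^sP\langle D_x\rangle^{-s}-P$ has order $0$, and $\mathrm{Re}\,(Pw,w)_{L^2}\geq-C\|w\|_{L^2}^2$ by \eqref{symm} and the sharp G\aa rding inequality for systems \cite[Section 18.1]{H}.

For $\epsilon>0$ and $N\geq0$ set
\[
T^\alpha=\frac{\epsilon^{|\alpha|}}{\alpha!}\partial_x^\alpha,\qquad
M_N[f]=M_N^\epsilon[f]=\max_{0\leq j\leq N}\sum_{|\alpha|=j}\|T^\alpha f\|_s.
\]
Thus $M_N^\epsilon[f]$ is the largest of $\|f\|_s,\epsilon E_1^\epsilon[f],\dots,\epsilon E_N^\epsilon[f]$. The next two estimates hold for all $f\in H^\infty$, $N\geq0$, $0<\epsilon\leq\overline\epsilon_0$ and $t\geq0$. They are proved in Sections \ref{sec3} and \ref{sec4}.

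\begin{proposition}\label{comm}
We have
\[
\sum_{|\alpha|=N}\|[T^\alpha,P]f\|_s\leq C(N+1)M_N[f].
\]
\end{proposition}

\begin{proposition}\label{tame}
We have
\[
M_N[\cN[f]]\leq C\Big(1+\|f\|_{L^\infty}^{p-1}+N\big(\epsilon^\delta M_N[f]\big)^{p-1}\Big)M_N[f].
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $m(t)=1+\|u(t)\|_{L^\infty}^{p-1}$ and $\epsilon(t)=\epsilon_0\exp(-A\int_0^tm)$, with $A\geq2C_0/\delta$ to be chosen. Fix $N$ and define
\[
X(t)=\max_{0\leq\sigma\leq t}\ \epsilon(\sigma)^\delta M_N^{\epsilon(\sigma)}[u(\sigma)].
\]
This function is continuous and nondecreasing on $I$, and $X(0)\leq K$.

Let $0\leq j\leq N$ and $0\leq\sigma\leq t$. Since $L\partial^\alpha u=\partial^\alpha\cN[u]-[\partial^\alpha,P]u$, the two propositions, used at order $j$ and radius $\epsilon(\sigma)$, give
\begin{equation}\label{source}
\sum_{|\alpha|=j}\frac{\epsilon(\sigma)^{j+\delta}}{\alpha!}\|L\partial^\alpha u(\sigma)\|_s\leq C(j+1)\,m(\sigma)\,(1+X(t))^{p-1}X(t).
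\end{equation}
Let $\lambda=A\delta(j+1)/2$. Since $\lambda\leq A(j+\delta)-C_0$ and $m\geq1$, we have
\begin{equation}\label{kernel}
\epsilon(t)^{j+\delta}e^{C_0(t-\sigma)}\leq\epsilon(\sigma)^{j+\delta}e^{-\lambda\int_\sigma^tm},
\qquad
\int_0^tm(\sigma)e^{-\lambda\int_\sigma^tm}\,d\sigma\leq\frac1\lambda.
\end{equation}
Write \eqref{energy} for $v=\partial^\alpha u$, multiply by $\epsilon(t)^{j+\delta}/\alpha!$ and sum over $|\alpha|=j$. By \eqref{source} and \eqref{kernel},
\[
\sum_{|\alpha|=j}\frac{\epsilon(t)^{j+\delta}}{\alpha!}\|\partial^\alpha u(t)\|_s\leq C_0X(0)+\frac{C_0C(j+1)}{\lambda}(1+X(t))^{p-1}X(t).
\]
The right-hand side is independent of $j$ and nondecreasing in $t$. Therefore
\begin{equation}\label{key}
X(t)\leq C_0K+\frac{C_1}{A}(1+X(t))^{p-1}X(t),\qquad t\in I.
\end{equation}
Let $X_*=2C_0(1+K)$, and require also $A\geq2C_1(1+X_*)^{p-1}$. Both conditions on $A$ are met by $A=C(1+K)^{p-1}$ with $C$ large. If $X(t)=X_*$ for some $t$, then \eqref{key} gives $X_*\leq C_0K+X_*/2<X_*$, which is absurd. As $X(0)<X_*$, it follows that $X<X_*$ on $I$. Neither $A$ nor $X_*$ depends on $N$, so $u(t)\in\cA(\epsilon(t))$.
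\end{proof}

\section{Proof of Proposition \ref{comm}}\label{sec3}
Let $e_1,\dots,e_d$ be the standard basis. Since $\epsilon\partial_iT^\mu=(\mu_i+1)T^{\mu+e_i}$, for any norm $\|\cdot\|$ we have
\begin{equation}\label{shift}
\epsilon\sum_{|\mu|=j}\sum_{i=1}^d\|\partial_iT^\mu f\|=(j+1)\sum_{|\alpha|=j+1}\|T^\alpha f\|.
\end{equation}
As $\|h\|_{s+1}\leq\|h\|_s+\sum_i\|\partial_ih\|_s$ and $\epsilon\leq1$, this implies
\begin{equation}\label{loss}
\epsilon\sum_{|\mu|=j}\|T^\mu f\|_{s+1}\leq(j+2)M_{j+1}[f].
\end{equation}

Let $P_\nu$ be the operator with symbol $T^\nu P(t,x,\xi)$. By \eqref{symb} and the inequality $(\alpha+\nu)!\leq2^{|\alpha|+|\nu|}\alpha!\,\nu!$, the symbols $(2R\epsilon)^{-|\nu|}T^\nu P(t,x,\xi)$ are bounded in $S^1_{1,0}$, uniformly in $\nu,t,\epsilon$. Likewise, if $g$ is one of the $g_{k,\gamma}$, the functions $(2R\epsilon)^{-|\nu|}T^\nu g$ are bounded in $S^0_{1,0}$. A bounded subset of $S^r_{1,0}$ defines a bounded set of operators $H^{s+r}\to H^s$ \cite[Section 18.1]{H}. Hence
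\begin{equation}\label{op}
\|P_\nu h\|_s\leq C(2R\epsilon)^{|\nu|}\|h\|_{s+1},\qquad
\|(T^\nu g)h\|_s\leq C(2R\epsilon)^{|\nu|}\|h\|_s.
\end{equation}
The Leibniz rule reads $T^\alpha P=\sum_{\nu+\mu=\alpha}P_\nu T^\mu$, and the commutator consists of the terms with $\nu\neq0$. For these, $(2R\epsilon)^{|\nu|}\leq4R\epsilon\,2^{-|\nu|}$, because $2R\epsilon\leq1/2$. So \eqref{op} and \eqref{loss} yield
\[
\sum_{|\alpha|=N}\|[T^\alpha,P]f\|_s\leq C\sum_{1\leq|\nu|\leq N}2^{-|\nu|}\,\epsilon\sum_{|\mu|=N-|\nu|}\|T^\mu f\|_{s+1}\leq2^dC(N+1)M_N[f],
\]
as claimed. \qed

\section{Proof of Proposition \ref{tame}}\label{sec4}
We may assume $p\geq2$. Put $S_N[f]=\sum_{|\alpha|\leq N}\|T^\alpha f\|_{L^\infty}$. The Leibniz rule $T^\alpha(fh)=\sum_{\nu+\mu=\alpha}T^\nu f\,T^\mu h$ and the Moser inequality \cite[Lemma A.8]{T}
\[
\|fh\|_s\leq C\big(\|f\|_{L^\infty}\|h\|_s+\|f\|_s\|h\|_{L^\infty}\big)
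\]
give, for scalar $f,h\in H^\infty$,
\[
S_N[fh]\leq S_N[f]S_N[h],\qquad M_N[fh]\leq C\big(S_N[f]M_N[h]+M_N[f]S_N[h]\big).
\]
By \eqref{op} we also have $M_N[g_{k,\gamma}h]\leq C\sum_\nu2^{-|\nu|}M_N[h]=2^dCM_N[h]$. Applying these three inequalities to each monomial in \eqref{nonlin}, we get
\[
M_N[\cN[f]]\leq C(1+S_N[f])^{p-1}M_N[f].
\]
The proposition is therefore a consequence of the following Sobolev inequality, which is the only place where \eqref{adm} is used.

\begin{lemma}\label{sob}
For $f\in H^\infty$, $N\geq0$ and $0<\epsilon\leq1$,
\[
S_N[f]\leq\|f\|_{L^\infty}+CN^{1/(p-1)}\epsilon^\delta M_N[f].
\]
\end{lemma}

\begin{proof}[Proof when $s>d/2+1$]
By \eqref{shift} and the embedding $\|\partial_ih\|_{L^\infty}\leq C\|h\|_s$,
\[
S_N[f]-\|f\|_{L^\infty}\leq C\epsilon M_N[f]\sum_{j=1}^N\frac1j\leq CN^{1/(p-1)}\epsilon^\delta M_N[f].\qedhere
\]
\end{proof}

Theorem \ref{main2} is now proved for $s>d/2+1$. The rest of this section serves only to reach the smaller indices allowed by \eqref{adm}. We use Chebyshev's inequality as in Bernstein's proof of the Weierstrass approximation theorem.

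\begin{proof}[Proof in the general case]
Let $N\geq1$. For $\xi\in\rd$ put
\[
\eta=(\epsilon|\xi_1|,\dots,\epsilon|\xi_d|),\qquad\rho=\eta_1+\dots+\eta_d,\qquad
Z_k=\sum_{|\alpha|\leq k}\frac{\eta^\alpha}{\alpha!}=\sum_{j=0}^k\frac{\rho^j}{j!},
\]
with $Z_{-1}=0$. Since $|\widehat{T^\alpha f}|=\eta^\alpha|\hat f|/\alpha!$, we have $S_N[f]-\|f\|_{L^\infty}\leq\int(Z_N-1)|\hat f|\,d\xi$. Where $\rho\leq1$ we have $Z_N-1\leq2\rho^\delta$. As $s-\delta>d/2$, this region contributes at most $C\epsilon^\delta\|f\|_s$.

For $\rho\geq1$ let $\theta=\min\{1,N/\rho\}$. We show that the weights $\eta^\alpha/\alpha!$ concentrate near $\alpha=\theta\eta$. First,
\[
0\leq\theta Z_N-Z_{N-1}\leq\theta Z_{N-1}-Z_{N-2}.
\]
The left inequality holds because $Z_{N-1}\leq Z_N$ and $\rho Z_{N-1}\leq NZ_N$, and the right one is equivalent to $\theta\rho\leq N$. Since $\theta\leq1$, it follows that $\theta^2Z_N-2\theta Z_{N-1}+Z_{N-2}\leq0$. Next, the sums of $\alpha_i\eta^\alpha/\alpha!$ and of $\alpha_i(\alpha_i-1)\eta^\alpha/\alpha!$ over $|\alpha|\leq N$ are $\eta_iZ_{N-1}$ and $\eta_i^2Z_{N-2}$. Thus, with $|\cdot|_2$ the Euclidean norm,
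\[
\sum_{|\alpha|\leq N}|\alpha-\theta\eta|_2^2\,\frac{\eta^\alpha}{\alpha!}
=\rho Z_{N-1}+|\eta|_2^2\big(\theta^2Z_N-2\theta Z_{N-1}+Z_{N-2}\big)\leq\theta\rho Z_N.
\]
So the terms with $|\alpha-\theta\eta|_2^2\leq2\theta\rho$ make up at least half of $Z_N$. Let $Q_\alpha$ be the set of $\eta\in[0,\infty)^d$ that satisfy this inequality and $\rho\geq1$. By the Cauchy--Schwarz inequality and $\rho\leq\sqrt d\,\epsilon\langle\xi\rangle$,
\begin{align*}
\int_{\rho\geq1}Z_N|\hat f|\,d\xi&\leq2\sum_{|\alpha|\leq N}\int_{\{\xi:\,\eta\in Q_\alpha\}}|\widehat{T^\alpha f}|\,d\xi\\
&\leq C\epsilon^{s-d/2}\sum_{|\alpha|\leq N}\|T^\alpha f\|_s\Big(\int_{Q_\alpha}\rho^{-2s}\,d\eta\Big)^{1/2}.
\end{align*}

Let $|\alpha|=j$. On $Q_\alpha$ we have $\theta\rho\geq1$ and $|j-\theta\rho|\leq\sqrt{2d\theta\rho}$, so $\theta\rho$ is comparable to $1+j$. The part of $Q_\alpha$ where $\rho\leq N$, that is $\theta=1$, therefore lies in a ball of radius $C\sqrt{1+j}$. It contributes at most $C(1+j)^{d/2-2s}$ to the last integral. The part where $\rho>N$ is empty unless $N-j\leq\sqrt{2dN}$. It lies in the cone $|\eta/\rho-\alpha/N|_2\leq\sqrt{2/N}$, so it contributes at most
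\[
CN^{-(d-1)/2}\int_N^\infty\rho^{d-1-2s}\,d\rho\leq CN^{(d+1)/2-2s}.
\]
Taking square roots and summing over $j$, we obtain
\[
\int_{\rho\geq1}Z_N|\hat f|\,d\xi\leq C\epsilon^\delta M_N[f]\Big(\sum_{j=0}^N(1+j)^{d/4-s}+N^{1/2}N^{(d+1)/4-s}\Big).
\]
Condition \eqref{adm} says that $d/4-s\leq\frac1{p-1}-1$, so the bracket is at most $CN^{1/(p-1)}$.
\end{proof}

\section{Examples and remarks}
Nothing in this section is needed for the proof above. We first show that \eqref{adm} is necessary, using the equation of \cite[Example 5.2]{CDN} with a different initial datum.

\begin{example}\label{counter}
Let $s>d/2$ and $b=1+d/4-s$, and suppose that $b(p-1)>1$. This forces $d\leq3$ and $p\geq3$; one instance is $d=s=1$, $p=6$. Fix any $\epsilon_0>0$, on which constants may now depend. With $|\xi|_1=\sum_i|\xi_i|$, define
\[
u_0(x)=\int_{|\xi|_1\geq1}e^{ix\cdot\xi}\,|\xi|_1^{b-d}e^{-\epsilon_0|\xi|_1}\,d\xi.
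\]
This is a real function in $H^\infty$, and $\|u_0\|_{L^\infty}=u_0(0)$.

We claim that $u_0\in\cA(\epsilon_0)$. Let $|\alpha|=N\geq1$. Since $2(s+b-d)=2-3d/2$, Plancherel's theorem and Dirichlet's integral over the simplex give
\[
\|\partial^\alpha u_0\|_s^2\leq C\int_{[0,\infty)^d}\xi^{2\alpha}|\xi|_1^{2-3d/2}e^{-2\epsilon_0|\xi|_1}\,d\xi
=\frac{C\,(2\alpha)!\,\Gamma(2N+2-d/2)}{\Gamma(2N+d)\,(2\epsilon_0)^{2N+2-d/2}}.
\]
The quotient of the Gamma functions is $O(N^{2-3d/2})$, and $\binom{2k}{k}\leq4^k(1+k)^{-1/2}$. Hence
\[
E_N^{\epsilon_0}[u_0]\leq CN^{1-3d/4}\sum_{|\alpha|=N}\prod_{i=1}^d(1+\alpha_i)^{-1/4}\leq CN^{1-3d/4}N^{-1/4}N^{3(d-1)/4}=C.
\]
Here we used that one of the $\alpha_i$ is at least $N/d$, and summed each of the others from $0$ to $N$. This proves the claim.

The equation $\partial_tu=u^p/(p-1)$ has the solution $u=u_0(1-tu_0^{p-1})^{-1/(p-1)}$ on $I=[0,u_0(0)^{1-p})$, and $u\in C^1(I,H^k)$ for all $k$. For $0\leq y<\epsilon_0$ let $\phi(y)=u_0(iy,\dots,iy)$. The integrand defining $\phi$ is positive. Keeping only the orthant where all $\xi_i\leq0$, we find
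\[
\phi(y)\geq c\int_1^\infty r^{b-1}e^{-(\epsilon_0-y)r}\,dr\geq c'(\epsilon_0-y)^{-b}.
\]
Suppose that $u(t)\in\cA(\epsilon)$, with $t>0$ and $\epsilon<\epsilon_0$. Then $z\mapsto u(t,z,\dots,z)$ extends holomorphically to the disc $|z|<\epsilon$, and the identity $u^{p-1}(1-tu_0^{p-1})=u_0^{p-1}$ persists there. It shows that $t\phi(y)^{p-1}\neq1$ for $0\leq y<\epsilon$. Since $t\phi(0)^{p-1}<1$, continuity gives $t\phi(\epsilon)^{p-1}\leq1$, and so
\[
\epsilon_0-\epsilon\geq c''\,t^{1/(b(p-1))}
\]
with $c''>0$ independent of $t$. The exponent is less than $1$, whereas the radius in \eqref{radius} satisfies $\epsilon_0-\epsilon(t)=O(t)$. Therefore, whatever the constant $A>0$, we have $u(t)\notin\cA(\epsilon(t))$ for all small $t>0$.

The obstruction is missed in \cite[Section 4]{CDN} at the point where a Leibniz sum is bounded by a multiple of $(\sup_{j<N}E_j^\epsilon[u])^p$. That step omits the number of ways of splitting $N$ into $p$ parts.
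\end{example}

\begin{remark}\label{alls}
Let $s>d/2$ be arbitrary and $0<\kappa<1$. The proof of Theorem \ref{main2} uses $K$ only as a bound for $X(0)$ that is uniform in $N$. Run it with the index $s+1$, with $\delta=1$ and with initial radius $\kappa\epsilon_0$; only the first case of Lemma \ref{sob} is then needed. By \eqref{loss},
\[
X(0)\leq K\sup_{j\geq0}(j+2)\kappa^{j+1}\leq\frac K{1-\kappa},
\]
where $K$ still refers to the index $s$ and the radius $\epsilon_0$. Hence $u(t)\in\cA(\kappa\epsilon(t))$ for all $t\in I$, with $A=C(1+K/(1-\kappa))^{p-1}$ in \eqref{radius}.

Given $t_0>0$, take $\kappa=e^{-t_0}$ and increase $A$ by $1$. This gives $u(t)\in\cA(\epsilon(t))$ for all $t\in I$ with $t\geq t_0$. So the failure in Example \ref{counter} concerns only the limit $t\to0$.
\end{remark}

\begin{remark}
The dependence on the datum can be moved from $A$ to the initial radius, in the spirit of \cite[Remark 5.3]{CDN}. Indeed, if the proof of Theorem \ref{main2} is started from the radius $\min\{\epsilon_0,K^{-1/\delta}\}$, then $X(0)\leq1$, and $A$ can be chosen independently of $u_0$.
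\end{remark}

\begin{remark}
As in \cite[Remark 5.4]{CDN}, symmetry enters only through \eqref{energy}. Theorem \ref{main2} thus remains valid if \eqref{symm} is replaced by \eqref{energy}. This covers the strictly hyperbolic systems for which that estimate holds.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AM} S.~Alinhac and G.~M\'etivier, \emph{Propagation de l'analyticit\'e des solutions de syst\`emes hyperboliques non-lin\'eaires}, Invent. Math. \textbf{75} (1984), 189--204.

\bibitem{CDN} M.~Cappiello, P.~D'Ancona and F.~Nicola, \emph{On the radius of spatial analyticity for semilinear symmetric hyperbolic systems}, J. Differential Equations \textbf{256} (2014), 2603--2618; arXiv:1309.1281.

\bibitem{CN} M.~Cappiello and F.~Nicola, \emph{Some remarks on the radius of spatial analyticity for the Euler equations}, Asymptot. Anal., doi:10.3233/ASY-141260; arXiv:1404.5904.

\bibitem{GN} E.~Grenier and T.~T.~Nguyen, \emph{Generator functions and their applications}, Proc. Amer. Math. Soc. Ser. B \textbf{8} (2021), 245--251.

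\bibitem{GT} Y.~Guo and E.~S.~Titi, \emph{Persistency of analyticity for nonlinear wave equations: an energy-like approach}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{8} (2013), 445--479.

\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{KM} T.~Kato and K.~Masuda, \emph{Nonlinear evolution equations and analyticity. I}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{3} (1986), 455--467.

\bibitem{KV} I.~Kukavica and V.~Vicol, \emph{On the radius of analyticity of solutions to the three-dimensional Euler equations}, Proc. Amer. Math. Soc. \textbf{137} (2009), 669--677.

\bibitem{KN} S.~Kuksin and N.~Nadirashvili, \emph{Analyticity of solutions for quasilinear wave equations and other quasilinear systems}, arXiv:1205.5926.

\bibitem{OT} M.~Oliver and E.~S.~Titi, \emph{Remark on the rate of decay of higher order derivatives for solutions to the Navier--Stokes equations in $\R^n$}, J. Funct. Anal. \textbf{172} (2000), 1--18.

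\bibitem{Sa} M.~V.~Safonov, \emph{The abstract Cauchy--Kovalevskaya theorem in a weighted Banach space}, Comm. Pure Appl. Math. \textbf{48} (1995), 629--637.

\bibitem{T} T.~Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.
\end{thebibliography}

\end{document}
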